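\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hfill\qed\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cS{\mathcal{S}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\def\ph{\varphi}

\begin{document}
\title[Entropy of infinite polygons]{Entropy of billiards in polygons\\ with infinitely many sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a polygon with countably many sides, accumulating at a single point, whose billiard flow is Bernoulli. Thus the zero entropy theorem for polygonal billiards does not extend to infinite polygons. It does extend if the direction of the boundary has bounded variation, in particular to convex tables, and bounded variation cannot be replaced by finite $p$-variation for any $p>1$.
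\end{abstract}
\maketitle

\section{Introduction}

\subsection{Billiards in infinite polygons}
A {\em table} is a compact region $P\subset\R^2$ bounded by a rectifiable Jordan curve $\gamma$. We parametrize $\gamma$ counterclockwise by arc length, write $\gamma'(s)=e^{i\tau(s)}$, and call the real function $\tau$ the {\em direction of the boundary}. The table is an {\em infinite polygon} if, apart from a closed set of zero length, its boundary is a countable union of open segments. A particle moves in $P$ with unit speed and is reflected elastically at the boundary. For the tables in this article the resulting flow is defined almost everywhere on $P\times\mathbb S^1$ and preserves the Liouville measure. The entropy of a billiard always refers to this measure.

The billiard in a finite polygon has zero entropy, as was shown by C.~Boldrighini, M.~Keane and F.~Marchetti in \cite{BKM}. A.~Katok \cite{K} proved that even the topological entropy vanishes (see also \cite{GKT}). The reason is that unfolded orbits which are not parallel move apart, so the sides visited in the past determine those visited in the future.

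Infinite polygons were studied by M.~Degli Esposti, G.~Del Magno and M.~Lenci in \cite{DDL1}, \cite{DDL2} and by S.~Troubetzkoy in \cite{T}. In particular, zero entropy is proved in \cite{DDL2} for a wide class of invariant measures of infinite step billiards. The classical argument needs the partition by sides to have finite entropy. As far as we know, it has remained open whether every infinite polygon has zero entropy. We show that the answer is negative in general and positive for convex tables, and we locate the threshold in terms of the variation of $\tau$.

\subsection{Zero entropy}
A table has {\em finite total curvature} if $\tau$ can be chosen of bounded variation. The curvature $\tau'$ then exists almost everywhere. All convex tables are of this kind.

\begin{theorem}\label{zero}
The billiard in a table of finite total curvature has finite entropy. If moreover $\tau'=0$ almost everywhere, then the entropy is zero.
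\end{theorem}

Nothing is assumed about the lengths of the sides. The second statement applies to all convex infinite polygons, and to infinite polygons with one accumulation point of vertices and absolutely summable exterior angles. By a theorem of T.~Zamfirescu \cite{Z} it also applies to a Baire typical convex table. The proof adapts the counting argument of D.~Ruelle \cite{Ru}. The version of Ruelle's inequality due to A.~Katok and J.-M.~Strelcyn \cite{KS} requires a piecewise smooth boundary, whereas here the corners may be dense.

\subsection{Positive entropy}
Our main result is the following.

\begin{theorem}\label{bern}
There is an infinite polygon with Lipschitz boundary, whose vertices accumulate at only one point, such that the billiard flow is a Bernoulli flow of infinite entropy.
\end{theorem}

Almost every orbit in this table meets only interior points of sides, so the Lyapunov exponents vanish and Ruelle's inequality fails.

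Recall that $\tau$ has {\em finite $p$-variation} if the sums $\sum_i|\tau(s_{i+1})-\tau(s_i)|^p$ over finite increasing sequences $(s_i)$ are bounded. The next theorem shows that the exponent $p=1$ in Theorem \ref{zero} is optimal.

\begin{theorem}\label{sharp}
There is an infinite polygon with Lipschitz boundary and positive entropy for which $\tau$ has finite $p$-variation for every $p>1$. In particular its exterior angles satisfy $\sum|\alpha_i|^p<\infty$ for every $p>1$.
\end{theorem}

Both tables are obtained from the unit square by replacing one side by a graph, whose Lipschitz constant can be taken arbitrarily small. In Theorem \ref{sharp} the vertices accumulate on a compact set of zero length, and we do not prove ergodicity.

Exchanges of countably many intervals can have positive entropy, by the work of P.~Arnoux, D.~Ornstein and B.~Weiss \cite{AOW}. F.~Riquelme \cite{Ri} used this to disprove Ruelle's inequality on noncompact manifolds. These constructions prescribe a single map, whereas one table has to serve a set of directions of positive measure.

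We start instead from the random reflection laws of R.~Feres \cite{F}, which model a rough wall. O.~Angel, K.~Burdzy and S.~Sheffield \cite{ABS} showed that random reflections can be approximated in distribution by deterministic ones. Such an approximation gives no lower bound for the entropy. We replace a random wall by actual sides together with a much weaker random wall, show that almost no entropy is lost, and iterate. Trading noise for fine structure and a weaker noise is also the plan of S.~Armstrong and V.~Vicol in \cite{AV}, and independent perturbations at many scales are used in \cite{G}. The comparison of two paths in the same environment is a standard device for random walks in random environment (see \cite{BS}).

\section{The proof of the zero entropy result}

\subsection{An entropy estimate}

\begin{lemma}\label{ruelle}
Let $X$ be a Borel subset of the torus $(\R/2\pi\Z)^2$, and let $F:X\to X$ preserve a probability measure $\mu$. Suppose that $A,B\ge1$ are measurable functions, that $\log A$ is integrable, and that for almost every $z$
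$$\sup_{z'\in X\setminus\{z\}}\frac{|Fz'-Fz|}{|z'-z|}\le A(z),\qquad \limsup_{z'\to z}\frac{|Fz'-Fz|}{|z'-z|}\le B(z).$$
Then $h_\mu(F)\le2\int\log(5B)\,d\mu$.
\end{lemma}

\begin{proof}
Let $\zeta_j$ be the partition of $X$ by squares of side $\eps_j=2\pi 2^{-j}$. Let $\eps_jD_j(z)$ be the diameter of the image of the atom containing $z$. This image meets at most $(D_j(z)+2)^2$ atoms, so
$$h_\mu(F,\zeta_j)\le H_\mu(F^{-1}\zeta_j\mid\zeta_j)\le2\int\log(D_j+2)\,d\mu.$$
The left side tends to $h_\mu(F)$. Since $D_j\le3A$ and $\limsup D_j\le3B$, Fatou's lemma gives the result.
\end{proof}

\subsection{Tangent lines}
In the rest of this section $P$ has finite total curvature and perimeter $2\pi$, and the constants $c,C>0$ depend on $P$. We regard $\tau$ as a right continuous real function of bounded variation on the circle.

We write the billiard map $T$ in the coordinates $z=(s,\theta)$, where $\theta$ is the outgoing direction measured from a fixed axis. It preserves the probability measure $\mu$ proportional to $\sin\ph\,ds\,d\theta$, where $\ph=\theta-\tau(s)\in(0,\pi)$ modulo $2\pi$. We restrict $T$ to an invariant Borel set of full measure.

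\begin{lemma}\label{lip}
There is a function $A\ge 1$ with $\log A\in L^1(\mu)$ such that $|Tz'-Tz|\le A(z)|z'-z|$ for almost every $z$ and all $z'$.
\end{lemma}

\begin{proof}
We describe an oriented line by its direction $\theta$ and its signed distance $v$ from the origin. The line $l(s,\theta)$ through $\gamma(s)$ with direction $\theta$ is a Lipschitz function of $(s,\theta)$. Let $G$ be the graph of $\tau$, completed by vertical segments at the jumps. Let $\cT$ consist of the lines $l(s,t)$ with $(s,t)\in G$, taken with both orientations. Since $G$ is a rectifiable curve, the $\eps$-neighborhood of $\cT$ has area at most $C\eps$ for $\eps\le1$. Put $\delta(z)=\min(1,\operatorname{dist}(l(z),\cT))$.

Suppose that a line of direction $\theta$ passes through $\gamma(s)$ and is at distance $\delta>0$ from $\cT$. Then the numbers $\sin(\tau(s\pm0)-\theta)$ have the same sign and modulus at least $c\delta$. Thus the signed distance from $\gamma$ to the line is strictly monotone near $s$, with slope at least $c\delta/2$ in modulus. It follows that the line meets $\gamma$ in finitely many points. As long as the line moves outside $\cT$, these points persist, no new ones appear, and their order on the line does not change. Their parameters move at most $C/\delta$ times as fast as the line.

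Write $Tz=(s_1,\theta_1)$ and $Tz'=(s_1',\theta_1')$. If $|z'-z|\le c\delta(z)$, we apply the preceding paragraph along the segment from $z$ to $z'$ and obtain
$$|s_1'-s_1|\le C|z'-z|/\delta(z).$$
For other $z'$ this inequality is trivial. Since $\theta_1=2\tau(s_1)-\theta$, we can take
$$A(z)=\frac{C(1+M(s_1))}{\delta(z)},\qquad M(s)=\sup_{s'\ne s}\frac{|\tau(s')-\tau(s)|}{|s'-s|}.$$
By the maximal inequality for the measure $|d\tau|$, the set $\{M>t\}$ has length at most $C/t$. As $s_1$ is uniformly distributed, $\log(1+M(s_1))$ is integrable.

It remains to treat $\delta$. Let $N(\theta,v)$ be the number of points in which a line meets $\gamma$. Let $m(\theta)$ be the number of points $(s,t)\in G$ with $t=\theta$ modulo $\pi$. Between two consecutive crossings the signed distance to the line has a local extremum, so $N(\theta,v)\le m(\theta)$ outside $\cT$. By Banach's indicatrix formula, $m$ is integrable and $\int N(\theta,v)\,dv\le2\pi$. Hence $N$ is square integrable. The image of $\mu$ in the space of lines has density proportional to $N$, so the Cauchy--Schwarz inequality gives $\mu\{\delta<\eps\}\le C\sqrt\eps$. Thus $\log\delta$ is integrable.
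\end{proof}

\begin{proofof}{Theorem \ref{zero}}
By Abramov's formula it is enough to consider $T$. Lemmas \ref{ruelle} and \ref{lip}, with $B=A$, show that $h_\mu(T)$ is finite.

Now suppose that $\tau'=0$ almost everywhere. Almost every orbit is reflected only at points where $\tau'=0$. Along such an orbit $T$ is differentiable, with the same derivative as for straight mirrors. Write $T^nz=(s_n,\theta_n)$. Unfolding gives
$$|d\theta_n|=|d\theta|,\qquad |ds_n|\sin\ph_n\le|ds|+n\operatorname{diam}(P)\,|d\theta|.$$
We apply Lemma \ref{ruelle} to $T^n$, with the functions $\prod_{i<n}A\circ T^i$ and $B=Cn/\sin\ph_n$. Since $\log\sin\ph$ is integrable, we get $nh_\mu(T)\le2\log n+C$ for all $n$.
\end{proofof}

\section{The proofs of the positive entropy results}

\subsection{Grooves and random mirrors}
Let $Q=[0,1]^2$, and identify its bottom side with $[0,1]$. A {\em groove} of angle $\omega\in(0,1/4)$ is an isosceles triangle below $Q$ whose base is a subinterval of $[0,1]$ and whose base angles equal $\omega$. Its {\em width} is the length of the base. Our tables are unions of $Q$ with grooves whose bases do not overlap.

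An {\em arrival} is a moment when the particle reaches the line $y=0$ from above. We record it as $(x,\ph)$, where the velocity is $(\cos\ph,-\sin\ph)$ and $0<\ph<\pi$. It is followed by a {\em departure} $(x^+,\ph^+)$ from this line, with velocity $(\cos\ph^+,\sin\ph^+)$. The flight to the next arrival lasts $2/\sin\ph^+\ge2$ and has horizontal displacement $2\cot\ph^+$ in the unfolding of $Q$. The upper corners of $Q$ cause no discontinuity. Both the passage from arrival to departure and the flight preserve the measure $\mu=\sin\ph\,dx\,d\ph$.

Outside the grooves $(x^+,\ph^+)=(x,\ph)$. In a groove the particle is reflected once or twice, and it stays there for at most three times the width. Then
\begin{equation}\label{exit}
\ph^+\in\{\ph-2\omega,\ \ph+2\omega,\ 4\omega-\ph,\ 2\pi-4\omega-\ph\}.
\end{equation}
If $3\omega<\ph<\pi-3\omega$, only the first two values occur, each for an interval of $x$ of positive length. The arrivals whose orbit in the groove hits a vertex form a bounded number of monotone curves in the $(x,\ph)$ plane. We call them the {\em singular curves} of the groove.

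A {\em kick} of amplitude $a\le1/4$ is the following random reflection. Choose $\omega\in(0,a)$ and $u\in(0,1)$ uniformly and independently. Let $\ph^+$ be the departure angle for the arrival $(u,\ph)$ at the groove of angle $\omega$ with base $[0,1]$. The particle departs at once from $x^+=x$ with this angle. A kick preserves $\mu$, because the groove does. By \eqref{exit},
\begin{equation}\label{dens}
\parbox{0.82\textwidth}{given $\ph$, the angle $\ph^+$ has a density which is at most $2/a$ and is supported in four intervals of length at most $4a$.}
\end{equation}

A {\em system} is a quadruple $\cS=(P,J,a,q)$. Here $P$ has finitely many grooves, and the {\em random mirror} $J\subset[0,1]$ is a finite union of closed dyadic intervals which do not overlap the grooves. The number $a\le1/4$ is a power of $2$, and $0<q\le1$. At each arrival in $J$ the particle independently receives a kick of amplitude $a$ with probability $q$. Otherwise it moves as in the billiard in $P$. This defines a Markov process $Z_t$ on $P\times\mathbb S^1$. The normalized Liouville measure is stationary, and we use it as the initial distribution. The {\em size} $N(\cS)$ is the number of grooves plus the number of components of $J$ plus one.

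A {\em grid} $\xi$ is a partition of $[0,1]\times[-1,1]\times\mathbb S^1$ obtained by dividing each factor into $2^j$ equal parts. We write $|\xi|$ for its number of boxes. The {\em name} of length $n$ is
$$W=(\xi(Z_1),\dots,\xi(Z_n)).$$
We denote by $h(\cS,\xi)$ the entropy of the process $(\xi(Z_i))$, and by $h(P,\xi)$ the same quantity for the ordinary billiard in $P$.

For a stopping time $\sigma$, let $\lambda_\sigma$ be the conditional law of $W$ given the history up to $\sigma$. If $\sigma$ is an arrival, the history includes whether there is a kick at $\sigma$, but not the variables $\omega,u$ of this kick. The random probability vectors $\lambda_\sigma$ form a martingale.

\begin{lemma}\label{limit}
Let $\cS_k=(P_k,J_k,a_k,q_k)$ be systems whose tables increase to a table $P$. Suppose that $J_k$ and the bases of all grooves of $P$ not in $P_k$ lie in a set $U_k$ with $|U_k|\to0$. Then for every $\xi$ and $n$ the law of $W$ for $\cS_k$ converges to its law for the billiard in $P$. Moreover $h(P,\xi)\ge\limsup h(\cS_k,\xi)$.
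\end{lemma}

\begin{proof}
The initial distributions converge in total variation. The two motions coincide until the first arrival in $U_k$, which occurs before time $n$ with probability at most $n|U_k|$. The last statement follows since the entropy of a process is the infimum over $n$ of $H(W)/n$.
\end{proof}

\subsection{Freezing a random mirror}
Fix a system $\cS=(P,J,a,q)$ and a number $0<q'\le1$. Let $I\subset[0,1]$ be either empty or a closed dyadic interval which overlaps neither $J$ nor the grooves. Let $K\ge4$ be a power of $2$, and put
$$a'=a/K^4,\qquad \ell=a/K^5,\qquad w=a/K^6.$$
We assume that $J$ is a union of dyadic intervals of length $\ell$, which we call {\em cells}.

A {\em filling} is a triple $(\kappa,\omega,v)$ of independent random variables. Here $\kappa\in\{0,1\}$ equals $1$ with probability $q$, and $\omega\in(0,a)$ and $v\in(0,1)$ are uniform. If $\kappa=0$ the cell stays flat. If $\kappa=1$ it receives $K-1$ adjacent grooves of width $w$ and angle $\omega$, starting at distance $vw$ from its left end.

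We fill the cells independently and call the collection of fillings the {\em environment}. Let $P'$ be the resulting table, and let $J'$ be the union of $I$ and the flat cells. We say that the random system $\cS'=(P',J',a',q')$ is obtained by {\em freezing} $\cS$. Note that
\begin{equation}\label{size}
N(\cS)\le K^3/a\quad\Longrightarrow\quad N(\cS')\le4/w\le K^3/a'.
\end{equation}

An arrival of $\cS$ is {\em idle} if it lies in $I$, or if it lies in $J$ and there is no kick. We {\em mark} each idle arrival independently with probability $q'$. The marks belong to the history but do not affect the motion. Idle arrivals of $\cS$ will correspond to arrivals of $\cS'$ in $J'$, and marks to kicks of $\cS'$.

Fix $m\ge0$. Let $\rho$ be the first marked arrival of $\cS$ which is preceded by at least $m$ idle arrivals. Let $\rho'$ be the first kick of $\cS'$ which is preceded by at least $m$ arrivals in $J'$. These times may be infinite. We write $\lambda'$ for the conditional laws of the name in $\cS'$, computed with the environment fixed.

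The following proposition says that one weak kick is enough to make the frozen mirror behave like the random one.

\begin{proposition}\label{freeze}
There is an absolute constant $C_0$ with the following property. Let $\xi$ be a grid, $n\ge1$ and $0<\eps<1$. Suppose that
\begin{equation}\label{large}
K\ge(2n|\xi|/\eps)^{C_0n^2}\qquad\text{and}\qquad N(\cS)\le K^3/a.
\end{equation}
Then the process $\cS$ can be coupled with the environment and the process $\cS'$ so that
$\E\|\lambda_\rho-\lambda'_{\rho'}\|_1\le\eps$.
\end{proposition}

\begin{proof}
In this proof $C$ denotes absolute constants. Put
$$\beta=K^{-1/(20n)},\qquad\delta=K^{1/2}a'.$$
Then $N(\cS)\delta\le K^{-1/2}\le\beta^2$. We start all paths at the same point $Z_0$, uniform in $P\times\mathbb S^1$. For $\cS'$ this differs from the stationary start with probability at most $w$, which adds at most $2w$ to the final estimate.

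\smallskip
{\em Step 1: three paths.} Take independent triples $(\kappa_i',\omega_i',u_i')$, $i\ge1$. The variable $\kappa_i'\in\{0,1\}$ equals $1$ with probability $q'$, and $\omega_i',u_i'$ are the variables of a kick of amplitude $a'$. The {\em frozen path} is the path of $\cS'$ which uses the $i$th triple at its $i$th arrival.

The {\em resampled path} obeys the same rules, except that at its $i$th arrival the cell which it meets has a filling $(\kappa_i,\omega_i,v_i)$ chosen as follows. If the arrival lies in a cell not met before, we take the filling from the environment. In all other cases we draw a spare independent filling. Thus the successive fillings are independent and identically distributed. The frozen and resampled paths coincide until some cell is met twice.

Let $(x_i,\ph_i)$ be the arrivals of the resampled path, and let $u_i$ be the fractional part of $x_i/w-v_i$. It is uniform, and independent of the past and of $\kappa_i,\omega_i,\kappa_i'$. If the path enters a new groove, then $u_i$ is the relative position of $x_i$ in its base. The {\em ideal path} is the path of $\cS$ which at its $i$th arrival uses $(\kappa_i,\omega_i,u_i)$ for the kick and $\kappa_i'$ for the mark. It has the law of $\cS$.

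\smallskip
{\em Step 2: the resampled path follows the ideal path.} Let $\Sigma$ consist of the singular curves of the grooves of $P$, and the vertical lines over $0$, $1$ and the endpoints of these grooves, of $I$ and of the components of $J$. Its $\delta$-neighborhood has area at most $CN(\cS)\delta$. We call the resampled path {\em regular} if for all $i\le n+1$
\begin{enumerate}
\item $\sin\ph_i\ge\beta$ and $\sin\ph_i^+\ge\beta$;
\item $(x_i,\ph_i)$ is at distance more than $\delta$ from $\Sigma$, and $x_i$ is at distance more than $w$ from the ends of the cells;
\item $(u_i,\ph_i)$ is at distance more than $\delta$ from the singular curves of the groove of angle $\omega_i$ with base $[0,1]$.
\end{enumerate}
The first arrival has density at most $C/\sin\ph$ with respect to $\mu$, so $\PP(\sin\ph_1<\beta)\le C\beta$. Every step of the resampled path preserves $\mu$. Hence, restricted to the event $\sin\ph_1\ge\beta$, the law of every arrival and departure is at most $C\mu/\beta$. It follows that the path is regular outside an event of probability $Cn\beta$.

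Consider a regular path. With the random variables of the $i$th ideal step fixed, the position, angle and time of the next arrival are smooth functions on the $\delta$-ball about $(x_i,\ph_i)$, in the unfolding of $Q$. Their derivatives are at most $C/\beta^2$. From the same arrival, the ideal and resampled rules give departures which differ by at most $w$ in position, $3w$ in time and $2a'$ in angle. By induction, the first $n+1$ arrivals of the two paths, and the unfolded segments leading to them, differ by at most
\begin{equation}\label{stable}
(C/\beta^2)^{n+1}a'\le K^{1/4}a'<\delta/10 .
\end{equation}
In particular the same arrivals are idle and the same are marked.

The ideal path is stationary. So, outside an event of probability $Cn|\xi|\delta$, at the times $1,\dots,n$ it is at distance more than $\delta$ from the faces of $\xi$, from $\partial P$ and from the line $y=0$. If this holds and the resampled path is regular, the two paths have the same name and the same number of arrivals before time $n$. This number is at most $n$.

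\smallskip
{\em Step 3: no cell is met twice.} Fix $r\le n$. Let $A_r$ be the event that the resampled path has a kick at its $r$th arrival. Let $\cG_r$ be generated by $Z_0$, the first $r$ fillings, the first $r-1$ primed triples and $\kappa_r'$. Then $A_r\in\cG_r$.

We construct a second copy of each of the three paths. It uses the same variables from $\cG_r$, and independent copies of the remaining primed variables. The second frozen path moves in the same environment. The second resampled path takes each further filling from the environment if it has not yet met the cell and the first copy did not meet it in its first $n+1$ arrivals. Otherwise it uses a spare filling. Given $\cG_r$, the two resampled paths are then independent up to arrival $n+1$, and so are the two ideal paths.

The first $n+1$ arrivals of the two resampled paths form a tree which branches at the $r$th arrival. We claim that
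\begin{equation}\label{twice}
\PP(A_r,\text{ both paths are regular, the tree meets a cell twice})\le Cn^3\beta .
\end{equation}

For a point $x$ of $I\cup J$, let $X_h(\psi)$ be the position of the $h$th arrival of the ordinary billiard orbit in $P$ with departure $(x,\psi)$. Let $E(x,y,h)$ be the set of $\psi$ such that $|X_h(\psi)-y|\le2\ell$ and $X_h$ is smooth with $|X_h'|\ge2$ on $[\psi-a',\psi+a']$. Then
\begin{equation}\label{thin}
\text{$E(x,y,h)$ meets each interval of length $a'$ in measure at most $2\ell$.}
\end{equation}

Call an arrival {\em random} if there is a kick or a new groove is entered. Suppose that a regular path has $x_i\in I\cup J$, has no random arrival strictly between $i$ and $j$, and satisfies $|x_j-y|\le\ell$. Then
\begin{equation}\label{inE}
\ph_i^+\in E(x_i,y,j-i).
\end{equation}
Indeed, by the estimate leading to \eqref{stable}, moving the departure point from $x_i^+$ to $x_i$ moves $x_j$ by at most $K^{1/4}w\le\ell$. By the same estimate, changing the angle by at most $a'$ does not change the unfolding. In a fixed unfolding, $X_h$ is the intersection of a ray from $x_i$ with a fixed line. Its derivative is in modulus at least the length of the orbit, which is at least $2$.

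Now suppose that two arrivals of the tree lie in one cell. Let $j$ be the index of the later one, or of the one on the second branch if they are on different branches. Let $y$ be the position of the other one. On $A_r$ there are two cases.

In the first case $y=x_i$ for some $i<j$ on the same path, and none of the arrivals $i,\dots,j-1$ is random. Then $\ph_i\in E(x_i,x_i,j-i)$. By \eqref{thin} and the bound $C\mu/\beta$, this has probability at most $C\ell/(a'\beta)$.

In the second case there is a last random arrival $i<j$ on the path of $j$. Either $y$ belongs to an arrival of index at most $i$ on this path, or $y$ belongs to the other branch and $i\ge r$. So we can reveal $y$ before choosing the angle $\ph_i^+$. This angle satisfies \eqref{dens} with amplitude $a$ or $a'$. By \eqref{thin}, the event \eqref{inE} has probability at most $C\ell/a'$.

Since $\ell/a'=1/K\le\beta^2$, summing over the indices proves \eqref{twice}. For two arrivals on the first path the argument does not use $A_r$, so in that case the bound holds without it.

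\smallskip
{\em Step 4: the second moment.} Let $W_1,W_2$ be the two ideal names and $W_1',W_2'$ the two frozen names. By Steps 2 and 3,
$$\PP\big(A_r,\ (W_1,W_2)\ne(W_1',W_2')\big)\le\eta:=Cn^3|\xi|\beta .$$
Let $L_r$ be the law of $W_1$ given $\cG_r$. Let $L_r'$ be the law of $W_1'$ given $\cG_r$ and the environment. Conditional independence gives
\begin{align*}
\E\,1_{A_r}\|L_r\|_2^2&=\PP(A_r,\ W_1=W_2),\\
\E\,1_{A_r}\|L_r'\|_2^2&=\PP(A_r,\ W_1'=W_2')\le\E\,1_{A_r}\|L_r\|_2^2+\eta,\\
\E\,1_{A_r}\langle L_r,L_r'\rangle&=\E\,1_{A_r}L_r(W_1')\ge\E\,1_{A_r}L_r(W_1)-\eta=\E\,1_{A_r}\|L_r\|_2^2-\eta .
\end{align*}
Hence $\E\,1_{A_r}\|L_r-L_r'\|_2^2\le3\eta$. There are $|\xi|^n$ names, so
$$\E\,1_{A_r}\|L_r-L_r'\|_1\le(3|\xi|^n\eta)^{1/2}.$$

Outside an event of probability $\eta$, Steps 2 and 3 applied to the first paths leave two possibilities. Either $\rho$ and $\rho'$ both exceed $n$, and then $\lambda_\rho=\lambda'_{\rho'}$ is the point mass at the common name. Or they occur at the same arrival $r\le n$ and $A_r$ holds. Then $\lambda_\rho=L_r$ and $\lambda'_{\rho'}=L_r'$ by the Markov property. Therefore
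$$\E\|\lambda_\rho-\lambda'_{\rho'}\|_1\le2w+2\eta+n(3|\xi|^n\eta)^{1/2}.$$
By \eqref{large} we have $\beta\le(2n|\xi|/\eps)^{-C_0n/20}$, so the right side is at most $\eps$ if $C_0$ is large.
\end{proof}

\subsection{Rational tables with a random mirror}
We call a system {\em rational} if the angles of its grooves are rational multiples of $\pi$. We use two known results.

The first is due to S.~Kerckhoff, H.~Masur and J.~Smillie \cite{KMS}. The billiard in a rational polygon is ergodic on almost every invariant surface, so a measurable invariant function depends only on the direction.

The second is due to K.~Pich\'or and R.~Rudnicki \cite{PR}. Consider a continuous Markov semigroup on $L^1$, one of whose operators dominates a nonzero positive integral operator. If it has exactly one invariant density, and this density is positive almost everywhere, then the orbit of every density converges to it in $L^1$.

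\begin{lemma}\label{mixing}
Let $\cS$ be a rational system with $J\ne\emptyset$ and $q=1$. Then the process is ergodic. For almost every $z$, the law of $Z_t$ given $Z_0=z$ converges in total variation to the normalized Liouville measure.
\end{lemma}

\begin{proof}
Let $f$ be the indicator of an invariant set. It is constant along almost every flight, so it has values $f^-$ at arrivals and $f^+$ at departures. For almost every $x\in J$, the equality $f^+(x,\ph^+)=f^-(x,\ph)$ holds for almost every $\ph$ and almost every kick. By the statement following \eqref{exit}, the density of $(\ph,\ph^+)$ is positive almost everywhere in a neighborhood of the diagonal. Hence $f^+(x,\cdot)$ and $f^-(x,\cdot)$ are equal to one constant.

In particular $f$ is invariant under the ordinary billiard flow in $P$. By \cite{KMS} it depends only on the direction. Over $J$ it does not depend on the direction, so it is constant. Thus the process is ergodic and has only one invariant density.

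By ergodicity, from almost every $z$ there are almost surely infinitely many kicks. Let $x_i,\ph_i,\ph_i^+,t_i$ be the position, angles and time of the $i$th one. Fix $z$ and the sequence of sides met up to the third kick; there are countably many such sequences. By \eqref{dens} and unfolding, $(x_2,x_3)$ has an absolutely continuous law. The time $t_3$ is a smooth function of $(x_2,x_3)$, and almost surely
$$\partial t_3/\partial x_2=\cos\ph_2-\cos\ph_2^+\ne0 .$$
Thus $(x_3,t_3)$ has an absolutely continuous law, and by \eqref{dens} so has $(x_3,\ph_3^+,t_3)$. These are flow box coordinates, and the process preserves absolute continuity. So the law of $Z_t$ restricted to $\{t_3<t\}$ is absolutely continuous. The theorem of \cite{PR} therefore applies, and the lemma follows since $\PP(t_3<t\mid Z_0=z)\to1$.
\end{proof}

\subsection{The Bernoulli table}
For two laws on words of length $n$, let $\bar d_n$ be the least expected proportion of disagreements over all couplings. It is convex in each argument and is at most half the $\ell^1$ distance. Its limit for two stationary processes is Ornstein's distance $\bar d$, which is lower semicontinuous under convergence in distribution.

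We recall the following facts about processes with a finite alphabet (\cite{FO}, \cite{O}). Weak Bernoulli processes are Bernoulli. A $\bar d$-limit of Bernoulli processes is Bernoulli, and entropy is $\bar d$-continuous. A transformation generated by an increasing sequence of Bernoulli factors is Bernoulli, and a flow is Bernoulli if its time one map is.

\begin{proofof}{Theorem \ref{bern}}
Let $J_k=[2^{-k},2^{1-k}]$. We construct rational systems $\cS_k=(P_k,J_k,a_k,1)$, starting from $P_1=Q$ and any admissible $a_1$. By Lemma \ref{mixing} and the Markov property, the process defined by such a system and a grid is weak Bernoulli.

Suppose that $\cS_k$ is given. The direction after a kick has no atoms, so $H(\xi(Z_1)\mid Z_0)$ tends to infinity as $\xi$ is refined. This quantity is at most $h(\cS_k,\xi)$. Choose a grid $\xi_k$, finer than the earlier ones, with $h(\cS_k,\xi_k)\ge k$. Choose $\eps=\eps_k<1$, at most half the previous one, such that every process on this alphabet within $\bar d$-distance $12\eps$ of the $\xi_k$-process of $\cS_k$ has entropy at least $k-1$.

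We freeze $\cS_k$ with $I=J_{k+1}$, $q'=1$ and $m=0$. No cell stays flat, so $J'=J_{k+1}$, and $\rho$ is the first arrival in $J_{k+1}$. By Lemma \ref{mixing} there is an integer $t$ such that $\PP(\rho>t)\le\eps$ and the expected total variation distance from the law of $Z_t$ given $Z_0$ to the stationary law is at most $\eps$.

Take $n\ge2t/\eps$, and let $\nu$ be the law of the name of length $n$ for $\cS_k$ and $\xi_k$. Coupling the symbols after time $2t$, we get $\E\,\bar d_n(\lambda_t,\nu)\le2\eps$. By convexity,
$$\E\,\bar d_n(\lambda_0,\nu)\le2\eps,\qquad\E\,\bar d_n(\lambda_\rho,\nu)\le3\eps .$$
For large $K$, Proposition \ref{freeze} gives an environment with $\E\,\bar d_n(\lambda'_{\rho'},\nu)<4\eps$. By convexity again,
\begin{equation}\label{close}
\E\,\bar d_n(\lambda'_0,\nu)<4\eps .
\end{equation}
The name of almost every path is a locally constant function of the angles of the new grooves. So the left side of \eqref{close} is continuous in these angles, and we can make them rational multiples of $\pi$ while keeping \eqref{close}. This defines $\cS_{k+1}$.

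Cut the $\xi_k$-processes of $\cS_k$ and $\cS_{k+1}$ into blocks of length $n$. By the Markov property and convexity, the law of a block given the earlier blocks is at expected distance at most $2\eps$ from $\nu$ for the first process, and at most $4\eps$ for the second. Coupling block by block, we find that the two processes are within $\bar d$-distance $6\eps_k$. The same then holds for all coarser grids.

Let $P=\bigcup P_k$. Its lower boundary is a Lipschitz graph, and its vertices accumulate only at the origin. By Lemma \ref{limit}, for $j\le k$ the $\xi_j$-process of the billiard in $P$ is within $\bar d$-distance $\sum_{i\ge k}6\eps_i\le12\eps_k$ of that of $\cS_k$. Hence it is Bernoulli, and its entropy is at least $j-1$. The grids $\xi_j$ increase and generate the Borel $\sigma$-algebra, so the flow is Bernoulli of infinite entropy.
\end{proofof}

\subsection{The table with small angles}
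In the last proof we had no control of $n$, and hence none of the number of grooves. We now avoid mixing and keep track only of the entropy.

Fix a grid $\xi$. For a law $\lambda$ on names of length $n$, let $H_*(\lambda)$ be the entropy of the last symbol given the others. The function $H_*$ is concave and takes values in $[0,\log|\xi|]$, so $H_*(\lambda_\sigma)$ is a bounded supermartingale. By Fano's inequality,
\begin{equation}\label{fano}
|H_*(\lambda)-H_*(\lambda')|\le Cn|\xi|\,\|\lambda-\lambda'\|_1^{1/2}.
\end{equation}
Let $\sigma_m$ be the time of the $m$th arrival in $J$, with $\sigma_0=0$, and put
$$\Phi(\cS,n,m)=\E\,H_*(\lambda_{\sigma_m}).$$
By the supermartingale property and the Markov property,
\begin{equation}\label{phi}
\Phi(\cS,n,m)\le\Phi(\cS,n,0)\le h(\cS,\xi).
\end{equation}
One can think of $m$ as a stock of arrivals in $J$ which are not needed to produce entropy. The next lemma renews the stock, and the one after it spends a part of it on freezing.

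\begin{lemma}\label{refill}
For all integers $m,t\ge1$ we have
$$\Phi(\cS,n+t,m)\ge\Phi(\cS,n,0)-\frac{mn}{t}\log|\xi| .$$
\end{lemma}

\begin{proof}
Let $g(z)$ be the value of $H_*$ at the law of the name of length $n$ for the process started at $z$. Then $\Phi(\cS,n,0)=\E\,g(Z_t)$. The supermartingale property gives
$$\Phi(\cS,n+t,m)\ge\E\,1_{\{\sigma_m\le t\}}g(Z_t).$$
The motion is deterministic until it reaches $J$, so $g(Z_t)=0$ unless there is an arrival in $J$ during $(t,t+n]$.

Extend the stationary process to negative times. Call a time $s$ {\em bad} if there are fewer than $m$ arrivals in $J$ during $[s-t,s]$ and at least one during $(s,s+n]$. If $s_0\in[0,t]$ is bad, then each bad $s\in[0,s_0-n]$ precedes by at most $n$ one of the arrivals in $J$ during $[s_0-t,s_0]$. Hence the bad times in $[0,t]$ have measure at most $mn$. By stationarity, the time $t$ is bad with probability at most $mn/t$.
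\end{proof}

\begin{lemma}\label{step}
Suppose that $q\le1/10$, $m\ge1$ and $m'=\lfloor(1-3q)m\rfloor$. Let $\cS'$ be obtained by freezing $\cS$ with $I=\emptyset$, and assume \eqref{large}. Then the mean of $\Phi(\cS',n,m')$ over the environment is at least
$$\Phi(\cS,n,m)-Cn|\xi|\sqrt\eps-\Big(\frac1{qm}+e^{1-qq'm}\Big)\log|\xi| .$$
\end{lemma}

\begin{proof}
Define $\rho$ and $\rho'$ using $m'$. The time $\rho'$ comes after the $m'$th arrival in $J'$, so in each environment $\Phi(\cS',n,m')\ge\E\,H_*(\lambda'_{\rho'})$. By Proposition \ref{freeze} and \eqref{fano}, the mean of the right side is at least $\E\,H_*(\lambda_\rho)-Cn|\xi|\sqrt\eps$. Moreover
$$\E\,H_*(\lambda_\rho)\ge\Phi(\cS,n,m)-\PP(\rho>\sigma_m)\log|\xi| .$$
By Chebyshev's inequality, the probability of more than $2qm$ kicks among the first $m$ arrivals in $J$ is at most $1/(qm)$. Otherwise at least $m'+qm$ of these arrivals are idle. The probability that none of those following the first $m'$ idle ones is marked is at most $e^{1-qq'm}$.
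\end{proof}

\begin{proofof}{Theorem \ref{sharp}}
Let $q_k=1/(10k)$ and $\cS_1=(Q,[0,1],a_1,q_1)$, with any admissible $a_1$. Fix a grid with $c_0:=\Phi(\cS_1,1,0)>0$. We obtain $\cS_{k+1}$ by freezing $\cS_k$, each time with an independent environment, using
$$I=\emptyset,\qquad q'=q_{k+1},\qquad K=K_k=2^{D\lceil\exp\sqrt k\rceil}.$$
Here $D\ge2$ is an integer to be chosen. The numbers $a_k$ and $w_k=a_k/K_k^6$ are not random. By \eqref{size} we always have $N(\cS_k)\le K_k^3/a_k$.

Let $B\ge5$ be an integer. We group the steps into stages $2^s\le k<2^{s+1}$, $s\ge0$. In stage $s$ we use names of length
$$n_s=(1+B^216^s)\,n_{s-1},\qquad n_{-1}=1 .$$
At the start of the stage we use \eqref{phi} and Lemma \ref{refill} to pass from length $n_{s-1}$ to length $n_s$ and to reset $m=B8^s$. This lowers $\Phi$ by at most $\log|\xi|/(B2^s)$.

At each step $k$ of the stage we apply Lemma \ref{step} with $\eps=(Bk^2n_s|\xi|)^{-2}$. The numbers $3q_k$ in one stage have sum at most $3/10$. So throughout the stage
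$$m\ge\tfrac7{10}B8^s-2^s\ge Bk^3/16 .$$
Hence step $k$ lowers the mean of $\Phi$ by at most $C/(Bk^2)$, where $C$ depends only on $\xi$.

We fix $B$ so large that all these losses add up to at most $c_0/2$. Then $\log n_s=O(\log^2(k+1))$ in stage $s$, so we can fix $D$ such that \eqref{large} holds at every step. By \eqref{phi},
$$\E\,h(\cS_k,\xi)\ge c_0/2\qquad\text{for all }k .$$
These entropies are bounded by $\log|\xi|$. By Fatou's lemma, $\limsup h(\cS_k,\xi)>0$ with positive probability.

The compact sets $J_k$ decrease, and $\E|J_k|=\prod_{j<k}(1-q_j)\to0$. So $\bigcap J_k$ almost surely has zero length. We fix a sequence of environments with both properties and put $P=\bigcup P_k$. Its lower boundary is a Lipschitz graph, which outside $\bigcap J_k$ is locally a finite union of segments. Thus $P$ is an infinite polygon. By Lemma \ref{limit} with $U_k=J_k$, its entropy is positive.

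Finally, along the lower boundary $\tau=\sum\tau_k$, where $\tau_k$ is the slope angle on the grooves made at step $k$ and is zero elsewhere. The step function $\tau_k$ is bounded by $a_k$ and has at most $3/w_k$ jumps. Its $p$-variation seminorm is therefore at most
$$2a_k(3/w_k)^{1/p}\le6K_k^6\,a_k^{1-1/p}.$$
We have $\log(1/a_k)\ge4\sum_{j<k}\log K_j$, so $\log K_k=o(\log(1/a_k))$. For every $p>1$ these seminorms are thus summable, and $\tau$ has finite $p$-variation.
\end{proofof}

\begin{thebibliography}{DDL2}

\bibitem[ABS]{ABS} O.~Angel, K.~Burdzy, S.~Sheffield, \emph{Deterministic approximations of random reflectors}, Trans. Amer. Math. Soc. 365 (2013), 6367--6383.

\bibitem[AV]{AV} S.~Armstrong, V.~Vicol, \emph{Anomalous diffusion by fractal homogenization}, Ann. PDE 11 (2025).

\bibitem[AOW]{AOW} P.~Arnoux, D.~Ornstein, B.~Weiss, \emph{Cutting and stacking, interval exchanges and geometric models}, Israel J. Math. 50 (1985), 160--168.

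\bibitem[BKM]{BKM} C.~Boldrighini, M.~Keane, F.~Marchetti, \emph{Billiards in polygons}, Ann. Probab. 6 (1978), 532--540.

\bibitem[BS]{BS} E.~Bolthausen, A.-S.~Sznitman, \emph{On the static and dynamic points of view for certain random walks in random environment}, Methods Appl. Anal. 9 (2002), 345--375.

\bibitem[DDL1]{DDL1} M.~Degli Esposti, G.~Del Magno, M.~Lenci, \emph{An infinite step billiard}, Nonlinearity 11 (1998), 991--1013.

\bibitem[DDL2]{DDL2} M.~Degli Esposti, G.~Del Magno, M.~Lenci, \emph{Escape orbits and ergodicity in infinite step billiards}, Nonlinearity 13 (2000), 1275--1292.

\bibitem[F]{F} R.~Feres, \emph{Random walks derived from billiards}, in Dynamics, Ergodic Theory, and Geometry, MSRI Publ. 54, Cambridge Univ. Press, 2007, 179--222.

\bibitem[FO]{FO} N.~Friedman, D.~Ornstein, \emph{On isomorphism of weak Bernoulli transformations}, Advances in Math. 5 (1970), 365--394.

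\bibitem[GKT]{GKT} G.~Galperin, T.~Kr\"uger, S.~Troubetzkoy, \emph{Local instability of orbits in polygonal and polyhedral billiards}, Comm. Math. Phys. 169 (1995), 463--473.

\bibitem[G]{G} \emph{Generic ergodicity of volume-preserving $C^1$ diffeomorphisms}, preprint, arXiv:2612.44215.

\bibitem[K]{K} A.~Katok, \emph{The growth rate for the number of singular and periodic orbits for a polygonal billiard}, Comm. Math. Phys. 111 (1987), 151--160.

\bibitem[KS]{KS} A.~Katok, J.-M.~Strelcyn, with F.~Ledrappier and F.~Przytycki, \emph{Invariant manifolds, entropy and billiards; smooth maps with singularities}, Lecture Notes in Math. 1222, Springer, 1986.

\bibitem[KMS]{KMS} S.~Kerckhoff, H.~Masur, J.~Smillie, \emph{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. 124 (1986), 293--311.

\bibitem[O]{O} D.~Ornstein, \emph{Ergodic theory, randomness, and dynamical systems}, Yale Univ. Press, 1974.

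\bibitem[PR]{PR} K.~Pich\'or, R.~Rudnicki, \emph{Continuous Markov semigroups and stability of transport equations}, J. Math. Anal. Appl. 249 (2000), 668--685.

\bibitem[Ri]{Ri} F.~Riquelme, \emph{Counterexamples to Ruelle's inequality in the noncompact case}, Ann. Inst. Fourier 67 (2017), 23--41.

\bibitem[Ru]{Ru} D.~Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. 9 (1978), 83--87.

\bibitem[T]{T} S.~Troubetzkoy, \emph{Billiards in infinite polygons}, Nonlinearity 12 (1999), 513--524.

\bibitem[Z]{Z} T.~Zamfirescu, \emph{The curvature of most convex surfaces vanishes almost everywhere}, Math. Z. 174 (1980), 135--139.

\end{thebibliography}
\end{document}
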